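\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\calo{\mathcal O}
\newcommand\calm{\mathcal M}
\newcommand\caln{\mathcal N}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Arbitrarily negative curves on quintic surfaces and on elliptic surfaces}
\author{Claude}
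\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a smooth surface of degree at most $4$ in $\P^3$ every irreducible curve satisfies $C^2\geq-2$.
We prove that in each degree $d\geq5$ there is no lower bound at all: smooth complex surfaces of
degree $d$ contain irreducible curves of arbitrarily negative self-intersection. This is Theorem A.
Theorem B locates the corresponding threshold for elliptic surfaces over $\P^1$ with a section:
a uniform bound exists precisely when $\chi(\calo)\leq2$. Hence the constant in the Bounded Negativity
Conjecture cannot be estimated from the deformation type of a surface, even if the surface is simply
connected and its canonical bundle is very ample. The conjecture itself, which concerns one surface
at a time, remains open.

\medskip\noindent\textbf{Mathematics Subject Classification (2020)}\enspace 14C20, 14J70, 14J27
\end{abstract}

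\section{Introduction}

This note is about the behaviour of negative curves when a surface moves in a family.
We work over $\C$. The problem comes from the following classical conjecture, whose history
is told in \cite{Duke}.

\begin{conjecture}[BNC]\label{conj:BNC}
For every smooth projective surface $X$ there is a number $b(X)$ such that $C^2\geq-b(X)$
for all reduced and irreducible curves $C\subset X$.
\end{conjecture}

Much of the work on this conjecture looks for bounds that are explicit in numerical invariants of $X$.
Such bounds hold automatically for all deformations of $X$, and we give this property a name.

\begin{definition}[Uniformly bounded negativity]
A class of smooth projective surfaces has \emph{uniformly bounded negativity} if there is a single
number $b$ such that $C^2\geq-b$ for every reduced and irreducible curve $C$ on every surface in the class.
\end{definition}

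By adjunction, the surfaces with $-K_X$ nef form such a class, with $b=2$. Beyond this range the known
estimates depend on the curve. If $\kappa(X)\geq0$ and $C$ has geometric genus $g$, then the logarithmic
Miyaoka--Yau inequality gives
\begin{equation}\label{eq:weak}
   C^2\geq c_1^2(X)-3c_2(X)+2-2g,
\end{equation}
see \cite[Section 2]{Duke}, and see \cite{Miy08} for sharper inequalities. Hao \cite{Hao} bounded the
negativity of curves of given genus on an arbitrary surface, and Misra and Ray \cite{MR} considered
such bounds in families. Pokora, Roulleau and Szemberg \cite{PRS}, continuing \cite{Lines}, obtained
estimates for transversal arrangements in terms of Chern numbers and the degrees of the components.
Negative curves on Fermat surfaces are studied in \cite{Wang}.

It is natural to ask whether the genus can be removed from \eqref{eq:weak}, at the price of a worse
function of the Chern numbers. We show that this is impossible for surfaces in $\P^3$
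as soon as the adjunction argument ceases to apply.

\begin{theoremA}
Smooth surfaces of degree $d$ in $\P^3$ have uniformly bounded negativity if and only if $d\leq4$.
In particular, for every $N$ there is a smooth quintic surface containing a reduced and irreducible
curve $C$ with $C^2\leq-N$.
\end{theoremA}

The same happens at the first step beyond K3 surfaces in the series of elliptic surfaces.

\begin{theoremB}
Relatively minimal elliptic surfaces $Z\to\P^1$ with a section and with $\chi(\calo_Z)=n$ have
uniformly bounded negativity if and only if $n\leq2$.
\end{theoremB}

Since smooth quintics form one connected family, Theorem A has the following consequence.

\begin{corollary}
There is no lower bound for the self-intersection of irreducible curves that depends only on the Chern
numbers, the diffeomorphism type or the deformation type of the surface. This remains so for simply connected
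surfaces with very ample canonical bundle.
\end{corollary}

We stress that these results do not settle Conjecture \ref{conj:BNC}, because our surfaces change
with $N$. They show that a proof of the conjecture for quintics would have to produce a constant which
is unbounded on the space of quintics. In positive characteristic even a single rational surface can
have unbounded negativity, by work of Cheng and van Dobben de Bruyn \cite{CvD}. Over $\C$, Laface and Li
\cite{LL} have recently shown that the stronger bounded cohomology property can hold on a dense,
non-constructible set of members of a family of canonically polarized surfaces. The Mori cone is
constant in their family.

The proofs go through an $8$-dimensional family of blowups of $\P^2$ at eleven points, introduced in
Section \ref{sec:prelim}. In Section \ref{sec:Halphen} we produce very negative curves on special
members of this family, by pulling back graphs of Belyi maps to elliptic surfaces with multiple fibres.
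We then use the Weyl group to show that these members are Zariski dense. This allows us to work with
a \emph{general} member from then on, and it remains to map a surface of the required type onto it.
We do this for elliptic surfaces in Section \ref{sec:elliptic} and for surfaces in $\P^3$ in Section
\ref{sec:P3}. The delicate case is $d=5$. There a linear count of parameters falls short by two
conditions, and we find the quintic by deforming a degenerate configuration.

\section{General preliminaries}\label{sec:prelim}

Negative curves lift along surjective morphisms in the following well-known way.

\begin{lemma}\label{lem:lift}
Let $f:Z\to X$ be a surjective morphism of degree $e$ between smooth projective surfaces, and let
$C\subset X$ be an irreducible curve with $C^2<0$. Then $Z$ contains an irreducible curve $C'$ with $C'^2\leq C^2/e$.
\end{lemma}

\begin{proof}
Let $C'$ be a component of $f^*C$ of multiplicity $a$ which maps onto $C$ with degree $k\geq1$.
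Then $a\leq e$ and $aC'^2\leq f^*C\cdot C'=kC^2$.
\end{proof}

Our surfaces in $\P^3$ have the shape described in the next lemma. A known special case is the surface
$x_0^{d-1}y_0+x_1^{d-1}y_1+x_1y_0^{d-1}+x_0y_1^{d-1}=0$, on which Rams \cite{Rams} found $d(d-2)+2$ skew lines.

\begin{lemma}\label{lem:skew}
Let $d\geq3$, and let $R,R'\subset\P^1\times\P^1$ be irreducible curves meeting transversally, defined by
forms $a(x,y)$ and $b(x,y)$ of bidegrees $(d-1,1)$ and $(1,d-1)$ in $x=(x_0,x_1)$ and $y=(y_0,y_1)$. Then
$$Z=\{a(x,y)+b(x,y)=0\}\subset\P^3$$
is a smooth surface of degree $d$. It has a morphism of degree $d-2$ onto the blowup of $\P^1\times\P^1$ at $R\cap R'$.
\end{lemma}

\begin{proof}
At a singular point with $x\neq0$ and $y\neq0$, the Euler identities in $x$ and in $y$ give
$(d-1)a+b=a+(d-1)b=0$. Thus $a=b=0$ and $da+db=0$, which contradicts transversality.
Near the line $y=0$ the equation has the form $y_0(a_0+b_0)+y_1(a_1+b_1)$, where $a=y_0a_0(x)+y_1a_1(x)$
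and $b_0,b_1$ vanish on the line. Since $R$ is irreducible, $a_0$ and $a_1$ have no common zero. So $Z$ is smooth
along this line and the ideal $(y_0,y_1)$ is locally principal on $Z$. The same holds for the line $x=0$.

Hence $([x],[y])$ extends to a morphism $Z\to\P^1\times\P^1$. On the line $\{(\lambda x,\mu y)\}$ the equation
becomes $\lambda\mu(\lambda^{d-2}a+\mu^{d-2}b)=0$, so the degree is $d-2$. The scheme-theoretic fibre
over $([x],[y])$ is a closed subscheme of that line. Over a point of $R\cap R'$ it is the whole line,
which is a Cartier divisor on $Z$. The morphism therefore lifts to the blowup.
\end{proof}

Throughout the note $\omega=e^{2\pi i/3}$ and $S=\C/\Z[\omega]$. We regard $S$ as a plane cubic with
its origin at a flex.

\begin{definition}[The surfaces $X_p$]\label{def:family}
Let
$$\calm=\{p=(p_1,\dots,p_{10})\in S^{10}:\ p_1+p_2+p_3=p_4+p_5+p_6=0\}\cong S^8,$$
and let $\calm^\circ$ be the open set where the ten points are distinct. For $p\in\calm^\circ$ let
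$\ell_1$ be the line through $p_1,p_2,p_3$, let $\ell_2$ be the line through $p_4,p_5,p_6$, and let
$P=\ell_1\cap\ell_2$. Note that $P\notin S$. We denote by $X_p$ the blowup of $\P^2$ at $p_1,\dots,p_{10},P$,
by $E_1,\dots,E_{10},E_P$ the exceptional curves and by $H$ the class of a line.
\end{definition}

The word \emph{general} always refers to a non-empty Zariski open set.

We also need to compare different plane models of one surface. Let $\Z^{1,9}$ have the orthogonal basis
$e_0,\dots,e_9$ with $e_0^2=1$ and $e_i^2=-1$ for $i>0$, and put $\delta=3e_0-e_1-\dots-e_9$. A \emph{root}
is a vector of square $-2$ in $\delta^\perp=\mathsf E_8\oplus\Z\delta$. The Weyl group $W$ is generated by
the reflections in the \emph{simple roots} $e_0-e_1-e_2-e_3$ and $e_i-e_{i+1}$, $1\leq i\leq 8$. It is the affine
Weyl group $\mathsf E_8\rtimes W(\mathsf E_8)$, and $v\in\mathsf E_8$ acts on $\delta^\perp$ by
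\begin{equation}\label{eq:translation}
   t_v(x)=x-(x\cdot v)\delta .
\end{equation}

Let $Y$ be a blowup of $\P^2$ at nine points, possibly infinitely near, with a smooth anticanonical curve $S$.
Let $\rho:\Pic Y\to\Pic S$ be the restriction map. An isometry $\varphi:\Z^{1,9}\to\Pic Y$ is a
\emph{geometric marking} if it comes from a presentation of $Y$ as an ordered sequence of blowups of $\P^2$.
In that presentation $S$ is embedded in the plane by $\rho\varphi(e_0)$, and the centres are the points
$\rho\varphi(e_i)$ of $S$. Let $W_Y$ be the group generated by the reflections in the roots $\beta\in\Pic Y$
with $\rho(\beta)=0$. Clearly $\rho u=\rho$ for $u\in W_Y$. The next lemma goes back to Nagata \cite{Nag}
and Harbourne \cite{Har}.

\begin{lemma}\label{lem:marking}
For every geometric marking $\varphi$ and every $w\in W$ there is $u\in W_Y$ such that $u\varphi w$ is geometric.
\end{lemma}

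\begin{proof}
By induction on the length of $w$ we may assume that $w$ is the reflection in a simple root $\alpha$.
If $\rho\varphi(\alpha)\neq0$, then $\varphi w$ is geometric. Indeed, it is obtained either by exchanging
two consecutive blowups with distinct centres, or by the quadratic transformation based at the first three
centres, which are not collinear. If $\rho\varphi(\alpha)=0$, let $u$ be the reflection in $\varphi(\alpha)$.
Then $u\varphi w=\varphi$.
\end{proof}

\section{Belyi maps and negative curves on blowups of Halphen surfaces}\label{sec:Halphen}

The aim of this section is the following density statement.

\begin{theorem}\label{thm:dense}
For every $N$, the points $p\in\calm^\circ$ such that $X_p$ contains a smooth irreducible curve
with $C^2\leq-N$ are Zariski dense in $\calm$.
\end{theorem}

Let $m\equiv1\pmod 3$ be a prime, and write $m=2a+3$ and $n=3a+3$. Then $a\geq2$ and
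\begin{equation}\label{eq:nm}
   2n=3m-3 .
\end{equation}

\begin{lemma}[The Belyi maps]\label{lem:Belyi}
There are at least $a/2$ points $s\in S$ for which there is a map $h:S\to\P^1$ of degree $n$ such that
\begin{enumerate}
\item[(i)] $h(\omega z)=\omega h(z)$, and $h$ vanishes at the three fixed points of $z\mapsto\omega z$;
\item[(ii)] $h-1$ has a zero of order $m$ at $s$, and its other $a$ zeros are simple.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the correspondence between bipartite plane graphs and rational functions branched over three
points, see \cite{LZ}. Write $a=k_1+k_2+k_3$ with $k_i\geq0$, and attach three arms to a black vertex.
The $i$-th arm repeats $k_i$ times the following step: a single edge to a new white vertex, and then a double edge to a new
black vertex. It ends with a single edge to a white vertex of valency one.

This graph has $n$ edges. All its vertices have valency three, except for the three white ends. It has $a$
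faces of degree one, bounded by the double edges, and an outer face of degree $n-a=m$. Let $\beta$ be the
corresponding rational function of degree $n$, with white vertices over $0$, black vertices over $\infty$
and faces over $1$.

The triple cover $h^3=\beta$ of $\P^1$ is branched exactly at the three simple zeros of $\beta$, so it has genus one.
At the three ramification points $h$ is a local coordinate. Thus the cover, with its automorphism $h\mapsto\omega h$,
is isomorphic to $S$ with the automorphism $z\mapsto\omega z$. The function $h$ satisfies (i) and (ii).

The point $s$ determines $h$. Indeed, the difference of two such functions has zeros of order at least $m$ at
$s,\omega s,\omega^2s$ and has at most $2n<3m$ poles. In turn $h$ determines the graph. The triples
$(k,a-k,0)$ with $0\leq k\leq a/2$ give non-isomorphic graphs, hence distinct points $s$.
\end{proof}

Next we construct an elliptic surface. Write $m=\pi\bar\pi$ in $\Z[\omega]$, and put
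$$S'=\C/\pi\Z[\omega],\qquad J=\Z[\omega]/\pi\Z[\omega]\subset S' .$$
Then $J$ is cyclic of order $m$ and $S'/J=S$. The automorphisms $\sigma:z\mapsto\omega z$ and
$z\mapsto\omega^{-1}z+1$ of $S'$ have order $3$, and their product is a translation of order $m$. They generate
the group $G=J\rtimes\langle\sigma\rangle$. By the Riemann existence theorem there is a $G$-cover
$\Sigma\to\P^1$ branched at three points, with indices $3,3,m$.

The curve $\Sigma/J$ is a cyclic triple cover of $\P^1$ with two branch points, so it is rational. We choose
a coordinate $t$ on it such that $\sigma$ acts by $t\mapsto\omega t$ and $\Sigma\to\Sigma/J$ is branched
over $t^3=1$. The diagonal action of $J$ on $S'\times\Sigma$ is free, so $V=(S'\times\Sigma)/J$ is smooth.
The natural map
$$\nu:V\longrightarrow S'/J\times\Sigma/J=S\times\P^1$$
is $\sigma$-equivariant and finite of degree $m$. It is totally ramified along the three curves $t^3=1$,
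where it has the local form $(u,v)\mapsto(u,v^m)$, and it is \'etale elsewhere.

The automorphism $\sigma$ of $V$ has three fixed points over $t=0$, with eigenvalues $(\omega,\omega)$,
and three over $t=\infty$, with eigenvalues $(\omega,\omega^{-1})$. As $3\nmid m$, the map $\nu$ sends them
bijectively to the six fixed points in $S\times\P^1$. The minimal resolution of $V/\sigma$ is elliptic
over the $t^3$-line. Its fibre over $\infty$ has type $\mathrm{IV}^*$. Its fibre over $0$ consists of a
$(-1)$-curve of multiplicity three and of three disjoint $(-3)$-curves meeting it.

Contracting this $(-1)$-curve gives a relatively minimal surface $Y$ with a fibre $\Theta_0+\Theta_1+\Theta_2$
of type $\mathrm{IV}$. We call its triple point $P$. The fibre over $1$ is $m$ times a curve which $\nu$ identifies
with $S$, and all remaining fibres are smooth. Hence $e(Y)=4+8=12$ and $\chi(\calo_Y)=1$. The canonical bundle
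formula \cite[V.12]{BHPV} gives $K_Y\sim-S$, so $Y$ is rational by Castelnuovo's criterion. Since $K_Y^2=0$ and
$-K_Y$ is nef, $Y$ is a blowup of $\P^2$ at nine points, possibly infinitely near. It is a Halphen surface of
index $m$: the class
$$\tau_m=\calo_S(S)\in\Pic^0S$$
has order exactly $m$ by \cite[III.8.3]{BHPV}.

\begin{lemma}[The negative curve]\label{lem:curve}
Let $s\in S\subset Y$ be one of the points of Lemma \ref{lem:Belyi}. The blowup of $Y$ at $P$ and $s$
contains a smooth irreducible curve $C$ with $C^2=-(m+1)$.
\end{lemma}

\begin{proof}
The graph $\Gamma\subset S\times\P^1$ of $h$ is $\sigma$-invariant and has $\Gamma^2=2n$. Along $t=1$ the
curve $\nu^*\Gamma$ has the local equation $v^m=h(u)-1$. So it has ordinary $m$-fold points over
$(\omega^js,\omega^j)$ for $j=0,1,2$, and it is smooth elsewhere. Over a simple zero of $h-1$ it has a single point,
which is smooth and lies on every component. Hence $\nu^*\Gamma$ is irreducible.

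Blow up the three $m$-fold points, which form a free $\sigma$-orbit, and the three fixed points over $t=0$.
By (i), the curve $\nu^*\Gamma$ passes through these fixed points and avoids those over $t=\infty$.
By \eqref{eq:nm}, its strict transform is a smooth curve of self-intersection
$$2nm-3m^2-3=-3(m+1).$$
The quotient of the blown up surface by $\sigma$ is smooth apart from three $A_2$-points. Its minimal
resolution is the blowup of $Y$ at $P$ and $s$. The image $C$ of our curve is smooth and avoids the
$A_2$-points. The quotient map has degree $3$ and is not branched along $C$, so $C^2=-(m+1)$.
\end{proof}

We now show that this surface occurs in the family of Definition \ref{def:family} in many ways.
Let $\mathcal A\subset\Pic Y\otimes\Q$ be the span of $\Theta_0,\Theta_1,\Theta_2$.

\begin{lemma}\label{lem:A}
The group $W_Y$ preserves $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root with $\rho(\beta)=0$. Suppose that neither $\beta$ nor $-\beta$ is effective. Then
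$h^2(\beta)=h^2(\beta-S)=0$ by Serre duality, and $h^1(\beta)=0$ by Riemann--Roch. The restriction sequence
gives $h^1(\calo_S)=0$, which is absurd. So $\pm\beta$ is effective, and it is supported in fibres because $\beta\cdot S=0$.

Write $\beta=\beta'+\beta''$, with $\beta'$ supported in the fibre of type $\mathrm{IV}$ and $\beta''$ in the other
fibres. The numbers $\beta'^2$ and $\beta''^2$ are even, non-positive and add up to $-2$. One of them vanishes, and
the corresponding class is a rational multiple of the fibre class. Thus $\beta$ lies in $\mathcal A$ or is
orthogonal to $\mathcal A$. In both cases its reflection preserves $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Put $\alpha_1=e_0-e_1-e_2-e_3$ and $\alpha_2=e_0-e_4-e_5-e_6$. Their orthogonal complement $\Lambda$ in
$\mathsf E_8$ has rank $6$ and discriminant $3$. The group $W$ is transitive on ordered pairs of roots with
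product $1$. Indeed, $W(\mathsf E_8)$ is transitive on such pairs in $\mathsf E_8$. Moreover $\alpha_1,\alpha_2$
span a primitive sublattice of the unimodular lattice $\mathsf E_8$, so \eqref{eq:translation} adds arbitrary
multiples of $\delta$ to them independently.

We can therefore choose a geometric marking $\varphi$ of $Y$ and $w\in W$ with $\varphi w(\alpha_i)=\Theta_i$
for $i=1,2$. For each $v\in\Lambda$, Lemma \ref{lem:marking} gives a geometric marking $\varphi_v=u_v\varphi wt_v$
with $u_v\in W_Y$. By Lemma \ref{lem:A} we have $\varphi_v(\alpha_i)\in\mathcal A$. Furthermore
\begin{equation}\label{eq:periods}
   \rho\varphi_v(\alpha_i)=0,\qquad \rho\varphi_v(\delta)=\tau_m,\qquad
   \rho\varphi_v(x)=\rho\varphi w(x)-(x\cdot v)\tau_m\quad\text{for }x\in\Lambda .
\end{equation}

Take the nine centres of $\varphi_v$, and as the tenth point take a point $s$ from Lemma \ref{lem:Belyi}.
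After a translation of $S$ carrying $\rho\varphi_v(e_0)$ to $\calo_S(1)$, these ten points form an element
$p=p(m,v,s)$ of $\calm$. Suppose that $p\in\calm^\circ$. Then the strict transforms of $\ell_1$ and $\ell_2$
on $Y$ are $(-2)$-curves with classes in $\mathcal A$. So they are two components of the fibre of type
$\mathrm{IV}$, and they meet at its triple point. Thus $X_p$ is the surface of Lemma \ref{lem:curve} and contains a curve with
$C^2=-(m+1)$. It remains to show that the points $p(m,v,s)$ with $m\geq N$ are Zariski dense in $\calm$.

For $p\in\calm$ define $\rho_p(e_0)=\calo_S(1)$ and $\rho_p(e_i)=\calo_S(p_i)$. Fix a basis $x_1,\dots,x_6$ of $\Lambda$
and consider the homomorphism
$$\Phi:\calm\to S\times S^6\times S,\qquad
  p\mapsto\bigl(\rho_p(\delta),\ \rho_p(x_1),\dots,\rho_p(x_6),\ p_{10}-p_9\bigr).$$
The classes $\alpha_1,\alpha_2,\delta,x_1,\dots,x_6$ span $\delta^\perp\otimes\Q$. So on the kernel of $\Phi$ all
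differences $p_i-p_j$ are torsion of bounded order. Since $p_1+p_2+p_3=0$, the kernel is finite and $\Phi$ is an isogeny.

By \eqref{eq:periods}, the first coordinate of $\Phi(p(m,v,s))$ is $\tau_m$. The form on $\Lambda$ is
non-degenerate modulo $m$, so as $v$ varies the middle coordinates run through a whole coset of
$\langle\tau_m\rangle^6$. For each fixed $v$, the last coordinate takes at least $(m-3)/4$ values as $s$ varies.

Consider a multihomogeneous form on $(\P^2)^8$, of degree at most $k$ in each factor, which vanishes at all these points.
Assume that $(m-3)/4>3k$. Applying B\'ezout's theorem on $S$ to one factor at a time, starting with the last,
we see that the form vanishes on $\{\tau_m\}\times S^7$. There are infinitely many such primes $m$, and the
points $\tau_m$ are distinct. Hence the form vanishes on $S^8$. So the images under $\Phi$ are dense, and
since $\Phi$ is an isogeny, so are the points $p(m,v,s)$.
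\end{proof}

\begin{remark}
For $N>44$ the curves in Theorem \ref{thm:dense} violate the inequality $\widetilde D^2\geq-4s$ proposed in
\cite[Conjecture 1.4]{PRS} for blowups of the plane at $s$ points. For what follows, the essential
part of the theorem is the density.
\end{remark}

\section{Elliptic surfaces with Kodaira dimension $\kappa=1$}\label{sec:elliptic}

In this section we prove Theorem B. Let $p\in\calm$ be general, and let $F=H-E_{10}$. We may assume that no
two of the points $p_1,\dots,p_9,P$ are collinear with $p_{10}$. The strict transforms of $\ell_1,\ell_2$ on $X_p$ are
$$A_1=H-E_1-E_2-E_3-E_P,\qquad A_2=H-E_4-E_5-E_6-E_P .$$
They are disjoint sections of the conic bundle $|F|$. We need two more sections.

\begin{lemma}\label{lem:cubics}
For general $p$, the classes
\begin{align*}
   B_1&=3H-2E_{10}-E_1-E_2-E_3-E_7-E_8-E_9,\\
   B_2&=3H-2E_{10}-E_4-E_5-E_6-E_7-E_8-E_9
\end{align*}
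are represented by irreducible curves. These are sections of $|F|$ with self-intersection $-1$.
\end{lemma}

\begin{proof}
By counting conditions, there is a cubic which is singular at $p_{10}$ and passes through the six given points.
If it is reducible, then it contains a line through $p_{10}$, and the residual conic passes through $p_{10}$ and at
least five of the six points. This gives a linear relation on $S$ involving $p_{10}$. If the cubic passes through one more of the
points $p_i$, we again get such a relation. Both are excluded, because $p_{10}$ is general and independent of the other points.
Finally, the cubic does not pass through $P$, since it already meets $\ell_1$ or $\ell_2$ in three points.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Let $n\geq3$ and let $p\in\calm$ be general. There is a relatively minimal elliptic surface $Z\to\P^1$ with a
section and with $\chi(\calo_Z)=n$ which has a morphism of degree $2$ onto $X_p$.
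\end{proposition}

\begin{proof}
We have $A_1\cdot A_2=A_1\cdot B_1=A_2\cdot B_2=0$, so no three of the four sections have a common point.
Adding up their classes gives
$$A_1+A_2+B_1+B_2\sim2(F-K_{X_p}).$$
Together with $2(n-3)$ general fibres they form a reduced divisor in $|2L|$, where $L=(n-2)F-K_{X_p}$.
This divisor has only double points. So the associated double cover has only singularities of type $A$,
and we let $f:Z\to X_p$ be its minimal resolution. The formulas for double covers \cite[V.22]{BHPV} give
$$K_Z\sim(n-2)f^*F,\qquad \chi(\calo_Z)=2+\tfrac12L\cdot(K_{X_p}+L)=n .$$
A general member of $|F|$ contains four branch points, so $Z\to\P^1$ is an elliptic fibration. It is relatively
minimal because $K_Z$ is nef, and the ramification curve over $A_1$ is a section.
\end{proof}

\begin{proof}[Proof of Theorem B]
The canonical class of a surface as in the theorem is $n-2$ times the class of a fibre. For $n\leq2$, adjunction
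gives $C^2\geq-2$. Let $n\geq3$. By Theorem \ref{thm:dense}, the open set in Proposition \ref{prop:elliptic}
contains points $p$ for which $X_p$ has a curve with $C^2\leq-2N$. By Lemma \ref{lem:lift}, the surface $Z$ then contains an
irreducible curve of self-intersection at most $-N$.
\end{proof}

\section{Surfaces of degree $d$ in $\P^3$}\label{sec:P3}

Theorem A is a consequence of the following statement.

\begin{theorem}\label{thm:dominate}
Let $d\geq5$. For general $p\in\calm$ there is a smooth surface $Z\subset\P^3$ of degree $d$ with a morphism
of degree $d-2$ onto $X_p$.
\end{theorem}

\begin{proof}[Proof of Theorem A]
For $d\leq4$, adjunction gives $C^2\geq-2$. For $d\geq5$, Theorem \ref{thm:dense} provides a point $p$ in the
open set of Theorem \ref{thm:dominate} such that $X_p$ has a curve with $C^2\leq-(d-2)N$. Now apply Lemma \ref{lem:lift}.
\end{proof}

We begin with the degrees in which linear systems suffice.

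\begin{proof}[Proof of Theorem \ref{thm:dominate} for $d\geq6$]
The pencils $F=H-E_{10}$ and $F'=H-E_9$ present $X_p$ as the blowup of $\P^1\times\P^1$ at ten points.
These are the images of $p_1,\dots,p_8,P$ and of the line $p_9p_{10}$. For general $p$ no two of them lie on a fibre
of either ruling. All of them except $P$ lie on the image of $S$, which has bidegree $(2,2)$.

We claim that no irreducible curve of class $kF+F'$ with $k\leq4$ passes through $k+6$ of the ten points.
Intersecting such a curve with $S$ gives $k+5\leq2k+2$, so $k\geq3$. If $k=3$, then eight of the points make up its whole
intersection with $S$. This is a linear relation on $S$ in which $p_{10}$ has coefficient $2$ or $3$ up to sign, and it fails
for general $p$. If $k=4$, then the curve corresponds to an irreducible plane quartic with a triple point at $p_{10}$ which passes
through $p_1,\dots,p_8,P$. By B\'ezout's theorem, at most one irreducible quartic with a triple point at $p_{10}$
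passes through $p_1,\dots,p_7,P$. A general $p_8\in S$ does not lie on it. This proves the claim.

The curves of class $5F+F'$ through the ten points form at least a pencil. A reducible member consists of an
irreducible curve of class $kF+F'$ with $k\leq4$ and of $5-k$ fibres. By the claim, the first component passes through
exactly $k+5$ of the points, and the fibres pass through the remaining ones. The strict transform of the first
component has self-intersection $k-5<0$, so it does not move. Hence only finitely many members are reducible.

Let $U\subset X_p$ be the strict transform of an irreducible member. It is a smooth rational curve with $U^2=0$,
so $|U|$ is a base point free pencil. Exchanging $F$ and $F'$ we get a second such pencil $|U'|$. The systems
$|U+(d-6)F|$ and $|U'+(d-6)F'|$ are base point free, and for $d>6$ they are big. Their general members are
therefore irreducible, meet transversally and have no common point on the ten exceptional curves.
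Their images $R,R'\subset\P^1\times\P^1$ satisfy the assumptions of Lemma \ref{lem:skew}, and $R\cap R'$ contains the ten points.
So the blowup at $R\cap R'$ maps birationally onto $X_p$.
\end{proof}

For $d=5$ this argument would require curves of bidegrees $(4,1)$ and $(1,4)$ through the ten points, and we have just
seen that they do not exist. We use instead a different plane model of $X_p$ and an additional centre of projection.

Let $p$ be general. On the blowup of $\P^2$ at $p_1,\dots,p_{10}$, the ten curves
$$B_2,\quad E_1,\ E_2,\ E_3,\quad F-E_4,\ \dots,\ F-E_9$$
are disjoint $(-1)$-curves not containing $P$. Contract them to points $o,q_1,\dots,q_9$ of a new plane.
The curve $S$ becomes a smooth cubic through these points, and $\ell_2$ becomes a line $\ell$ through $q_7,q_8,q_9$.
The line $\ell_1$ becomes an irreducible quartic $Q$ through $q_1,\dots,q_9$ with a triple point at $o$.
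The point $P$ is the fourth point of $Q\cap\ell$, and $X_p$ is the blowup at $o,q_1,\dots,q_9,P$.

After a translation of $S$, the new configuration belongs to
$$\caln=\{(o,q_1,\dots,q_9)\in S^{10}:\ 3o+q_1+\dots+q_6=q_7+q_8+q_9=0\}\cong S^8 .$$
Up to translation by $3$-torsion points, ten points on the plane cubic $S$ are the same datum as a homomorphism
$K^\perp\to\Pic^0S$, where $K^\perp\subset\Z^{1,10}$ is the orthogonal complement of the canonical class.
Our change of model is a fixed automorphism of $K^\perp$, and so it induces an isomorphism
$\calm/S[3]\cong\caln/S[3]$. Thus a general point of $\calm$ corresponds to a general point of $\caln$.

\begin{proposition}[The second quartic]\label{prop:quartic}
For a general point of $\caln$ there are a point $z\neq o$ and an irreducible quartic $Q'$ with a triple
point at $z$ such that $Q'$ passes through $q_1,\dots,q_9,P$, and $Q\cap Q'$ consists of $16$ distinct points,
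none of them on the line $oz$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dominate} for $d=5$]
The projections from $o$ and $z$ map $Q$ and $Q'$ to irreducible curves $R,R'\subset\P^1\times\P^1$, whose
bidegrees are $(4,1)$ and $(1,4)$ for a suitable order of the factors. Both curves pass through the images of the $16$ points and
through the point to which the line $oz$ is contracted. Since $R\cdot R'=17$, they meet transversally.
The blowup of $\P^1\times\P^1$ at $R\cap R'$ is the blowup of the plane at $o$, $z$ and $Q\cap Q'$, and this
maps birationally onto $X_p$. Lemma \ref{lem:skew} gives the required quintic.
\end{proof}

It remains to prove Proposition \ref{prop:quartic}. For this we need an equation of $Q$. We denote a plane curve and its
equation by the same letter. Let $o\in S$ and let $D$ be an effective divisor of degree $6$ on $S$ with
$3o+D\sim3H$. We call $(o,D)$ \emph{admissible} if $o\notin D$ and no line through $o$ cuts out on $S$ a divisor
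$\leq3o+D$. This is an open condition.

\begin{lemma}\label{lem:Q}
Let $(o,D)$ be admissible. There is a unique cubic $\Delta$ which is singular at $o$ and cuts out $3o+D$ on $S$.
There is a line $M$, tangent to $\Delta$ at $o$ and with $M\cap\Delta=\{o\}$, such that for every line $\ell$
\begin{equation}\label{eq:Q}
   Q_\ell=\ell\,\Delta-\ell(o)\,S\,M
\end{equation}
is the unique quartic of multiplicity at least $3$ at $o$ which cuts out $3o+D+\ell|_S$ on $S$.
In particular, if $o\notin\ell$, then $Q_\ell$ meets $\ell$ in $\ell\cap S$ and in the point $P=\ell\cap M$.
\end{lemma}

\begin{proof}
The cubic forms singular at $o$ form a vector space of dimension $7$ which does not contain $S$. One of them,
$\Delta\neq0$, vanishes on $D$. It cuts out $2o+D$ and one more point, which is $o$ by linear equivalence.
It is unique up to a scalar, since restriction to $S$ is injective on this space.

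By admissibility $\Delta$ contains no line through $o$, so it has multiplicity exactly $2$ there. Use affine
coordinates centred at $o$, and let $T$ be the linear part of $S$. As $\Delta$ meets $S$ at $o$ with multiplicity
$3$, its quadratic part is $TM$ for a linear form $M$. The line $M$ meets $\Delta$ three times at $o$, hence nowhere
else. The quadratic terms in \eqref{eq:Q} cancel, so $Q_\ell$ has the stated properties. It is unique because
no quartic containing $S$ has a triple point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quartic}]
We first find a special point of $\caln$ for which a union of four lines solves the problem, and then deform it.

\emph{Step 1: a degenerate solution.}
Choose general points $o,r_1,r_2\in S$ and put $r_3=3o-r_1-r_2$. Then $r_1,r_2,r_3$ are not collinear.
For a point $z\neq r_1,r_2,r_3$ of the plane, the three lines $zr_j$ cut out on $S$ a divisor
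$r_1+r_2+r_3+D(z)$, and $3o+D(z)\sim3H$.

If $z$ is a general point of $S$, then $D(z)$ consists of $z$ with multiplicity three and of the points $-z-r_j$.
Since $3o\neq0$ and $o\neq r_j$, the pair $(o,D(z))$ is admissible. Moreover $z\in\Delta\setminus\{o\}$, so
$z\notin M$. Both properties are open in $z$. Hence for a general point $z_0\in\P^2$ the pair $(o,D(z_0))$ is
admissible and
\begin{equation}\label{eq:zM}
   z_0\notin M .
\end{equation}
Fix such a point $z_0\notin S$. The lines $L_j=z_0r_j$ are distinct, avoid $o$, and meet $S$ in distinct
points $r_j,q_{2j-1},q_{2j}$. Let $\ell$ be a general line and let $\ell\cap S=\{q_7,q_8,q_9\}$.
This defines a point $c_0\in\caln$. The quartic
$$Q'_0=\ell L_1L_2L_3$$
has a triple point at $z_0$ and passes through $q_1,\dots,q_9$ and $P=\ell\cap M$.

We check that $Q_\ell\cap Q'_0$ consists of $16$ distinct points off the line $oz_0$. The line $M$ differs from
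the lines $L_j$ and $oz_0$ by \eqref{eq:zM}. So the four points $q_7,q_8,q_9,P$ are distinct and lie on none of these lines.
Since $o\notin L_j$, formula \eqref{eq:Q} shows that, as $\ell$ varies, $Q_\ell|_{L_j}$ runs through the linear system
spanned by $SM$ and the multiples of $\Delta$. Its base points are $q_{2j-1}$ and $q_{2j}$, and $SM$ has simple
zeros there. So a general member consists of four distinct points, all different from $z_0$. This proves the assertion.

\emph{Step 2: the incidence scheme.}
Let $\caln^\circ\subset\caln$ be the open set where $(o,q_1+\dots+q_6)$ is admissible, the ten points are distinct,
and $P=\ell\cap M$ is not on $S$. It contains $c_0$. Let $I$ be the scheme of triples $(c,z,Q')$, where
$c\in\caln^\circ$, $z\in\P^2$, and $Q'$ is a quartic of multiplicity at least $3$ at $z$ through $q_1,\dots,q_9,P$.
It is cut out locally by ten equations in a $\P^8$-bundle over $\caln^\circ\times\P^2$. So each of its components
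has dimension at least $8=\dim\caln$.

\emph{Step 3: the point $(c_0,z_0,Q'_0)$ is isolated in the fibre of $I$ over $c_0$.}
Take affine coordinates $x\in\C^2$ with origin $z_0$ and with $\ell$ at infinity. Let $S_3$ be the cubic part
of the equation of $S$, and let $\lambda$ be the linear part of the equation of $M$. A quartic with a triple
point at $z\in\C^2$ which passes through $q_7,q_8,q_9,P$ has an equation
$$\psi(x-z)+\varepsilon\,(S_3\lambda)(x-z)=0,$$
where $\psi$ is a cubic form and $\varepsilon\in\C$. Write $[\,\cdot\,,\cdot\,]$ for the determinant on $\C^2$.
Then $Q'_0$ corresponds to $z=0$, $\varepsilon=0$ and $\psi=\psi_0=[r_1,x][r_2,x][r_3,x]$. A tangent vector
to the fibre is a triple $(\dot z,\dot\varepsilon,\dot\psi)$, with $\dot\psi$ taken modulo $\psi_0$, such that
$$\dot\varepsilon\,S_3\lambda+\dot\psi-\partial_{\dot z}\psi_0$$
vanishes at $q_1,\dots,q_6$.

Write $q_{2j-1}=t_jr_j$ and $q_{2j}=t_j'r_j$. The numbers $t_j,t_j'$ are distinct and non-zero. Restricting to $L_j$
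and dividing by $t^2$, we obtain
\begin{equation}\label{eq:tangent}
   \dot\varepsilon\,(S_3\lambda)(r_j)\,t^2+\dot\psi(r_j)\,t-\partial_{\dot z}\psi_0(r_j)
   =\dot\varepsilon\,(S_3\lambda)(r_j)\,(t-t_j)(t-t_j').
\end{equation}
On the other hand $S(tr_j)=S_3(r_j)(t-1)(t-t_j)(t-t_j')$, so $S_3(r_j)t_jt_j'=-S(0)$. Comparing constant terms
in \eqref{eq:tangent} gives
\begin{equation}\label{eq:constant}
   \partial_{\dot z}\psi_0(r_j)=\dot\varepsilon\,S(0)\,\lambda(r_j),\qquad j=1,2,3 .
\end{equation}
Put $b_1=[r_2,r_3]$, $b_2=[r_3,r_1]$ and $b_3=[r_1,r_2]$. These numbers are non-zero, and
\begin{equation}\label{eq:b}
   \sum_jb_jr_j=0,\qquad b_j\,\partial_{\dot z}\psi_0(r_j)=-b_1b_2b_3\,[r_j,\dot z].
\end{equation}
Hence $\sum b_j^2\,\partial_{\dot z}\psi_0(r_j)=0$. As $S(0)\neq0$, equation \eqref{eq:constant} yields
$\dot\varepsilon\sum b_j^2\lambda(r_j)=0$.

We claim that $\sum b_j^2\lambda(r_j)\neq0$ for general $\ell$. Choose homogeneous coordinates in which
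$r_1,r_2,r_3$ are the coordinate points and $z_0=(1:1:1)$. Write $M=\sum\mu_jX_j$ and $\ell=\sum l_jX_j$ with
$\sum l_j=1$. The barycentric coordinates of $z_0$ with respect to $r_1,r_2,r_3$ in $\P^2\setminus\ell$ are $(l_1,l_2,l_3)$.
By \eqref{eq:b} they are proportional to $(b_1,b_2,b_3)$. The affine equation of $M$ is $M/\ell$, so
$\lambda(r_j)=\mu_j/l_j-(\mu_1+\mu_2+\mu_3)$. Up to a non-zero factor, our sum is therefore
$$\sum_j\mu_jl_j-(\mu_1+\mu_2+\mu_3)\sum_jl_j^2 .$$
The line $M$ does not depend on $\ell$, and $\mu_1+\mu_2+\mu_3\neq0$ by \eqref{eq:zM}. So this is a polynomial
of degree exactly $2$ on the plane $\sum l_j=1$, and the claim follows.

Thus $\dot\varepsilon=0$. Then \eqref{eq:constant} and \eqref{eq:b} give $\dot z=0$. Finally \eqref{eq:tangent}
gives $\dot\psi(r_j)=0$ for all $j$, so $\dot\psi$ is a multiple of $\psi_0$. The tangent space to the fibre is zero.

\emph{Step 4: conclusion.}
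Let $I_0$ be a component of $I$ through $(c_0,z_0,Q'_0)$. By Steps 2 and 3, and the semicontinuity of the
fibre dimension, $I_0$ dominates $\caln$. Let $(c,z,Q')\in I_0$ be close to $(c_0,z_0,Q'_0)$ in the classical
topology. By Step 1, the set $Q_\ell\cap Q'$ consists of $16$ distinct points off the line $oz$.

Suppose that $Q'$ is reducible. Having a triple point at $z$, it then contains a line through $z$. This line is close to
one of the lines $L_j$, so it misses $q_7,q_8,q_9,P$. The residual cubic contains these four collinear points,
and hence it contains their line. Since $z$ is not on that line, the rest of $Q'$ consists of three lines through $z$,
close to $L_1,L_2,L_3$. They must be the lines $q_1q_2$, $q_3q_4$ and $q_5q_6$, which are therefore concurrent.

Concurrency is a proper closed condition on $\caln^\circ$, as one sees by moving $q_1$ and $q_2$ with their sum fixed.
Since $I_0$ dominates $\caln$, there are points of $I_0$ arbitrarily close to $(c_0,z_0,Q'_0)$ where it fails,
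and at these points $Q'$ is irreducible. So the Zariski open subset of $I_0$ on which $Q'$ has all the required
properties is non-empty, and its image contains a non-empty open subset of $\caln$. On a smaller open subset we
have $Q=Q_\ell$ by Lemma \ref{lem:Q}. This finishes the proof.
\end{proof}

\end{document}
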